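\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Fano--Enriques threefolds]{Fano--Enriques threefolds whose polarization is not very ample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Fano--Enriques threefolds $W$ with canonical, possibly non-isolated, singularities on which the Cartier divisor $H\sim_{\QQ}-K_W$ is not very ample. On all other Fano--Enriques threefolds $|H|$ gives a projectively normal embedding. The classification contains all Fano--Enriques threefolds of genus at most $5$, and it produces threefolds of genus $11$.
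\end{abstract}

\sloppy
\maketitle

\section{Introduction}

We study the following class of varieties.

\begin{definition}
A \emph{Fano--Enriques threefold} is a normal projective threefold $W$ with canonical singularities such that $K_W$ is not Cartier and $-K_W\sim_{\QQ}H$ with $H$ ample and Cartier. Its \emph{genus} is $g=\frac12H^3+1$.
\end{definition}

A general member of $|H|$ is an Enriques surface with Du Val singularities \cite[Propositions 3.1, 3.3]{Pr}. The class $K_W+H$ has order two and defines a double cover $\pi\colon X\to W$ with Galois involution $\tau$. Here $X$ is a Fano threefold with canonical Gorenstein singularities, and $\tau$ acts without fixed points on an invariant surface $S\in|-K_X|$ with at most Du Val singularities. We call any $(X,\tau)$ with these properties an \emph{Enriques pair}. Enriques pairs and Fano--Enriques threefolds determine each other (Lemma~\ref{quotient}), and $-K_X^3=4g-4$.

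The pairs with $X$ smooth were studied by Bayle \cite{Ba} and Sano \cite{Sa}. They have $g\leqslant10$ or $g=13$, and every terminal $W$ deforms to the quotient of such a pair \cite{Mi}. If $S$ is smooth, then $g\leqslant17$ \cite{Pr,KLM}. For smooth $S$, Karzhemanov \cite[Theorem 1.2]{Ka} found all $X$ for which $-K_X$ is not very ample. In \cite[Remark 1.4]{Ka} he left open whether the new quotients in his list have $H$ very ample, and whether they deform to threefolds with terminal cyclic quotient singularities.

We drop the smoothness of $S$, and we replace the condition that $-K_X$ is not very ample by the much weaker condition that $H$ is not very ample. The answer depends on the invariant
\[
\phi=\min\{h\cdot e\ :\ e>0,\ e^2=0\},
\]
where $h$ is the pull-back of $H$ to the minimal resolution of $S/\tau$.

We write $\FF(d_1,\dots,d_r)$, with $d_1\geqslant\dots\geqslant d_r\geqslant0$, for the scroll $\PP(\bigoplus\OO_{\PP^1}(d_i))$, and $M$, $L$ for the tautological class and the class of a fibre. The scroll has coordinates $t_0,t_1;x_1,\dots,x_r$. A section of $aM+bL$ is a form of degree $a$ in the $x_i$, in which the coefficient of $\prod x_i^{a_i}$ is a form of degree $b+\sum a_id_i$ in $t_0,t_1$. We call an involution \emph{standard} if it is given by
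\[
t_0\mapsto t_0,\qquad t_1\mapsto-t_1,\qquad x_i\mapsto\pm x_i .
\]
Its invariant fibres are $L_0=\{t_1=0\}$ and $L_1=\{t_0=0\}$. We say that $x_i$ is \emph{even on $L_j$} if $t_j^{d_i}x_i$ is invariant, and \emph{odd on $L_j$} otherwise.

Our main result is as follows.

\begin{theorem}\label{main}
Let $(X,\tau)$ be an Enriques pair, and let $W=X/\tau$ have genus $g$. Then $H$ is very ample if and only if $\phi\geqslant3$, and in this case $W\subset\PP^g$ is projectively normal.

If $\phi=1$, then $|H|$ has base points, $|-K_X|$ defines a double cover, and one of the following holds.
\begin{enumerate}
\item\label{c1} $g=2$, and $X\subset\PP(1^5,2)$ is given by invariant equations of degrees $2$ and $4$, where $\tau=\mathrm{diag}(1,1,1,-1,-1,-1)$.
\item\label{c2} $X$ is the anticanonical model of a double cover $V=\{w^2=f\}$ of $\FF(d_1,d_2,d_3)$. Here $\tau$ is a standard involution together with $w\mapsto-w$, the form $f$ is an invariant section of $4M-4(g-2)L$, $\sum d_i=2g-2$, and $(d_1,d_2,d_3)$ is one of
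\[
(2,1,1),\quad(2,2,2),\quad(g-1,g-1,0)\ \ (3\leqslant g\leqslant5),\quad(g,g-2,0)\ \ (3\leqslant g\leqslant8).
\]
\end{enumerate}

If $\phi=2$, then $|H|$ is free, $-K_X$ is very ample, and one of the following holds.
\begin{enumerate}\setcounter{enumi}{2}
\item\label{c3} $g=3$, and $X\subset\PP^6$ is given by three invariant quadratic forms, where $\tau=\mathrm{diag}(1,1,1,1,-1,-1,-1)$.
\item\label{c4} $g=4$, and $X\subset\PP^8$ is given by
\[
N(x)\,y=0,\qquad y\,y^{T}=\adj N(x),\qquad w^2=q(x).
\]
Here $x=(x_0,\dots,x_4)$, $y=(y_1,y_2,y_3)^T$, $N$ is a symmetric $3\times3$ matrix of linear forms, $q$ is a quadratic form, and $\tau(x,y,w)=(x,-y,-w)$.
\item\label{c5} $g=5$, and $X\subset\PP(1^4,2^2)$ is given by invariant equations of degrees $2$ and $4$, where $\tau=\mathrm{diag}(1,1,-1,-1,-1,\pm1)$.
\item\label{c6} $X$ is the anticanonical model of $V=\{Q_1=Q_2=0\}\subset\FF(d_1,\dots,d_5)$. Here $\tau$ is a standard involution, $Q_1$ and $Q_2$ are invariant sections of $2M-2mL$ and $2M-2nL$, and the numerical type is one of the $26$ in Table~1.
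\end{enumerate}
On each invariant fibre, exactly one of the $x_i$ is odd in case \eqref{c2}, and exactly two are odd in case \eqref{c6}. Each of the cases \eqref{c1}--\eqref{c6} occurs, and so does each of the listed numerical types.
\end{theorem}

\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$g$&$(m,n)$&$(d_1,\dots,d_5)$\\
\hline
$4$&$(1,0)$&$(1,1,1,1,0)$, $(2,1,1,0,0)$, $(2,2,0,0,0)$, $(3,1,0,0,0)$\\
$5$&$(1,1)$&$(2,1,1,1,1)$, $(2,2,1,1,0)$, $(3,1,1,1,0)$\\
$5$&$(2,0)$&$(2,2,2,0,0)$, $(4,2,0,0,0)$\\
$6$&$(2,1)$&$(2,2,2,1,1)$, $(2,2,2,2,0)$, $(3,2,2,1,0)$,\\
&&$(3,3,1,1,0)$, $(4,2,1,1,0)$\\
$7$&$(2,2)$&$(2,2,2,2,2)$, $(4,2,2,2,0)$\\
$7$&$(3,1)$&$(3,3,3,1,0)$, $(5,3,1,1,0)$\\
$8$&$(3,2)$&$(4,3,3,2,0)$, $(4,4,2,2,0)$, $(5,3,2,2,0)$\\
$9$&$(4,2)$&$(4,4,4,2,0)$, $(6,4,2,2,0)$\\
$10$&$(4,3)$&$(6,4,3,3,0)$\\
$11$&$(5,3)$&$(7,5,3,3,0)$\\
$13$&$(6,4)$&$(8,6,4,4,0)$\\
\hline
\end{tabular}

\smallskip
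{\small Table 1.}
\end{center}

For smooth $S$, the threefolds in \eqref{c1} and \eqref{c2} are those of \cite{Ka}. Our analysis of the two invariant fibres develops the argument of \cite[Lemma 3.2]{Ka}. For threefolds that are already embedded with smooth Enriques hyperplane sections, projective normality outside the case of Reye congruences was studied by Martello \cite{Ma}, using \cite{GLM}.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] Every Fano--Enriques threefold of genus $g\leqslant5$ is the quotient of one of the pairs \eqref{c1}--\eqref{c6}.
\item[(b)] A Fano--Enriques threefold of genus $g$ with $H$ not very ample exists if and only if $2\leqslant g\leqslant11$ or $g=13$. There is one of genus $11$ with isolated singularities.
\item[(c)] Suppose that $\phi=1$ and $g\geqslant5$, or that $\phi=2$ and $g\notin\{3,4,5,7\}$. Then $W$ has no flat deformation to Fano--Enriques threefolds with terminal cyclic quotient singularities.
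\end{itemize}
\end{corollary}

\begin{remark}
Thus $H$ is never very ample on the threefolds of \cite{Ka}, and the deformation question of \cite{Ka} has a negative answer for the five types with $g\geqslant5$. We do not decide it for the other four types with $d_3=0$, and we do not list the threefolds with $H$ very ample. We know of no earlier example of genus $11$.

Case \eqref{c4} contains smooth double covers of the flag threefold, on which $\tau$ has eight fixed points (Proposition~\ref{existence}). They are absent from the Bayle--Sano list as reproduced in \cite[Theorem 1.5]{Sar}. Our proofs do not use that list.
\end{remark}

\section{Preliminaries}

We work over $\CC$. Throughout, $(X,\tau)$ is an Enriques pair, $W=X/\tau$, $A=S/\tau$, and $H$ is the class of $A$.

\begin{lemma}\label{quotient}
$W$ is a Fano--Enriques threefold.
\end{lemma}

\begin{proof}
The fixed locus of $\tau$ misses the ample divisor $S$, so it is finite and $A$ is an ample Cartier divisor. The class $K_W+H$ is non-trivial on $A$ and becomes trivial on $X$, so it defines the cover $\pi$. It is not Cartier, since otherwise $\pi$ would be \'etale, while $\chi(\OO_X)=1$.

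A normal threefold containing an Enriques surface with Du Val singularities as an ample Cartier divisor is either canonical or a generalized cone over this surface (\cite{Ch}, see also \cite[Theorem 1.4]{Sar}). Since $X$ is rationally connected, $W$ is not such a cone.
\end{proof}

Let $\widetilde S$ and $\widetilde A=\widetilde S/\tau$ be the minimal resolutions of $S$ and $A$, and let $\tilde h$ be the pull-back of $h$ to $\widetilde S$. We use the following facts about the nef and big class $h$ (see \cite[Corollary 2.7.1, Theorems 4.4.1, 4.6.1]{CD} and \cite[Corollary 1, \S2]{KL}).
\begin{itemize}
\item[(E1)] One has $\phi^2\leqslant h^2=2g-2$, and $\phi=h\cdot e$ for a half-fibre $e$ of an elliptic pencil.
\item[(E2)] An effective class $b$ with $b^2>0$ is numerically a sum of at least two effective isotropic classes, so $h\cdot b\geqslant2\phi$. The same inequality holds if $b$ moves in a pencil without fixed components.
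\item[(E3)] The system $|h|$ is free if and only if $\phi\geqslant2$, and it embeds $A$ if and only if $\phi\geqslant3$.
\item[(E4)] A general curve in $|h|$ has gonality $3$ if $(g,\phi)=(4,2)$. If $\phi\geqslant3$, its gonality is at least $5$ for $g\geqslant7$, and equals $6$ for $g=10$.
\end{itemize}
The number $\phi$ depends only on the class of $h$ in the lattice $H^2(\widetilde A,\mathbb Z)/\mathrm{torsion}$. By simultaneous resolution it is constant in families of polarized Enriques surfaces with Du Val singularities. In particular, we may replace $A$ by a general member of $|H|$.

Every $\tau$-invariant divisor class on $\widetilde S$ comes from $\widetilde A$. Hence two such classes have even intersection number, and the square of such a class is divisible by $4$. By the holomorphic Lefschetz formula, $\tau$ has trace zero on the sections of a linearized line bundle on $\widetilde S$ without higher cohomology. In particular, $\tau$ acts non-trivially on the base of every invariant elliptic pencil.

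Put $R=\bigoplus_kH^0(X,-kK_X)$, and let $\tau$ act on $R$ so that the invariant part is $R^+=\bigoplus_kH^0(W,kH)$. Write $U=R_1=U^+\oplus U^-$, and let $s\in U^+$ be the equation of $S$. The groups $H^1$ of all multiples of $K_X$ vanish on $X$ and on $S$. Therefore $R/(s)$ is the section ring of $\tilde h$, and the quotient of $R$ by the two equations of a smooth curve section is the canonical ring of that curve. It follows that $\dim U^+=g+1$ and $\dim U^-=g$, and that $|H|$ is free if and only if $|h|$ is.

\begin{lemma}\label{quadrics}
The system $|-K_X|$ is free. If $\phi=1$, it defines a double cover. If $\phi\geqslant2$, then $R$ is generated by $U$ and the ideal of $X\subset\PP^{2g}$ is generated by quadrics.
\end{lemma}

\begin{proof}
We use the results of Saint-Donat \cite{SD}. The base locus of a nef and big class on a K3 surface is empty or a smooth rational curve. For an invariant class the second case is impossible, since $\tau$ would have a fixed point on the curve. So $|\tilde h|$ and $|-K_X|$ are free.

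Let $E\subset\widetilde S$ be a smooth elliptic curve. Then $E+\tau E$ is the pull-back of an effective class $b$ with $b^2=E\cdot\tau E$ and $h\cdot b=\tilde h\cdot E$. If $b^2>0$, then $\tilde h\cdot E\geqslant2\phi$ by (E2). If $b^2=0$, then the class of $E$ is invariant, so it is the pull-back of an isotropic class, and again $\tilde h\cdot E\geqslant2\phi$. By (E1), equality holds for some invariant pencil.

If $\phi=1$, the class $\tilde h$ is therefore hyperelliptic. If $\phi\geqslant2$, then $\tilde h^2\geqslant8$ by (E1), and there are no elliptic curves of degree at most $3$. The other exceptions in \cite[Theorems 5.2, 7.2]{SD} have $\tilde h^2=10$, or $\tilde h=2B$ with $B^2=2$. Both are excluded because invariant classes have square divisible by $4$. So $R/(s)$ is generated in degree one with quadratic relations, and then so is $R$.
\end{proof}

\begin{lemma}\label{signs}
Let $D$ be a linearized nef hyperelliptic class on $\widetilde S$ with $D^2=4$. Its section ring has generators of degrees $1,1,1,1,2$, on which $\tau$ acts with signs $+,+,-,-,-$, and two relations, which are invariant and have degrees $2$ and $4$.
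\end{lemma}

\begin{proof}
The degrees are read off from the canonical ring of a hyperelliptic curve of genus $3$. The trace of $\tau$ is zero in each positive degree, which gives the first four signs. Let $\delta$ be the sign of the last generator, and let $\delta_2,\delta_4$ be the signs of the relations. The vanishing of the traces means that
\[
(1-\delta_2z^2)(1-\delta_4z^4)=(1-z^2)^2(1-\delta z^2).
\]
Hence $\delta=-1$ and $\delta_2=\delta_4=1$.
\end{proof}

\begin{lemma}\label{hyperelliptic}
Let $\phi=1$. Then either \eqref{c1} holds, or $g\geqslant3$ and $X$ is the anticanonical model of a double cover $V=\{w^2=f\}$ of $\FF(d_1,d_2,d_3)$. In the second case $V$ has canonical singularities, $\sum d_i=2g-2$, $f$ is a section of $4M-4(g-2)L$, and $\tau$ lifts to $V$ and induces a standard involution of the scroll.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.5]{CPS}, there are three possibilities. The first is that $g=2$ and $X$ is a complete intersection of degrees $2$ and $4$ in $\PP(1^5,2)$. Then Lemma~\ref{signs} gives \eqref{c1}.

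The second is that $X$ is a double cover of the cone over the Veronese surface. Then $-K_X$ is divisible by $2$ on a general anticanonical surface, and so also on $\widetilde S$, by simultaneous resolution. This gives an invariant class of square $2$, which is impossible.

The third is that $X$ is the anticanonical model of a double cover $V$ of a scroll $\FF$ as in the statement. The image of $\FF$ in $\PP^{2g}$ has degree at least $4$ and is covered by only one family of planes. So $\tau$ acts on $\FF\subset\PP^1\times\PP^{2g}$, and on its normalization $V$ in the field $\CC(X)$. Since $V\to X$ is crepant and the pair $(X,S)$ is canonical, the pull-back of $S$ to $V$ is an irreducible K3 surface with Du Val singularities. Its projection to $\PP^1$ is an invariant elliptic pencil, so $\tau$ acts non-trivially on $\PP^1$. Finally, a $\tau$-equivariant vector bundle on $\PP^1$ is a sum of equivariant line bundles.
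\end{proof}

\emph{For the rest of this section let $\phi=2$.} If $g=3$, then $X$ is the intersection of three quadrics. It misses the plane $\{U^+=0\}$, because $|H|$ is free. Every anti-invariant quadratic form vanishes on this plane, so all three equations are invariant, and \eqref{c3} holds.

Let $g\geqslant4$, and take general $s_0,s_1\in U^+$. Then $C=X\cap\{s_0=s_1=0\}$ is a smooth canonical curve of genus $2g-1$, cut out by quadrics. Every member $S_t$ of the pencil $\langle s_0,s_1\rangle$ contains $C$ as an ample Cartier divisor, so it is integral, and it is smooth along $C$. The blow-up $\widehat X$ of $X$ along $C$ has exceptional divisor $C\times\PP^1$, and it is fibred over $\PP^1$ with fibres $S_t$. Let $S_\eta$ be the generic fibre. It is a surface over $K=\CC(t)$ with function field $\CC(X)$. Let $\Sigma$ be the minimal resolution of $S_\eta\otimes\overline K$. The facts stated above for $\widetilde S$ hold for $\Sigma$ as well.

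\begin{lemma}\label{divisible}
If $g=5$ and $\tilde h$ is divisible by $2$, then \eqref{c5} holds.
\end{lemma}

\begin{proof}
Write $\tilde h=2D$ on $\Sigma$. The class $D$ is unique, so it is invariant under $\tau$ and under the Galois group of $K$. It is trivial on the exceptional curves, and $S_\eta$ has $K$-points. Hence $D$ comes from a line bundle on $S_\eta$. Since all $S_t$ are integral, the restriction $\Cl(X)\to\Cl(S_\eta)$ is an isomorphism. We obtain an invariant Weil divisor class $D$ on $X$ with $2D\sim-K_X$, and we linearize it.

For a general member $S$ of the pencil, there are exact sequences
\[
0\to\OO_X((k-2)D)\to\OO_X(kD)\to\OO_S(kD)\to0 .
\]
We have $H^1(S,kD)=0$ for all $k$, and $H^1(X,kD)=0$ for $k\ll0$ because these sheaves are reflexive. So $H^1(X,kD)=0$ for all $k$. The section ring of $D|_S$ is thus the quotient of the section ring of $D$ by the equation of $S$, which is an eigenvector of degree $2$.

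The class $D|_S$ has square $4$, and it has degree $2$ on an elliptic pencil. We lift the generators and relations of Lemma~\ref{signs} to eigenvectors and obtain \eqref{c5}.
\end{proof}

\begin{lemma}\label{bielliptic}
If $g=4$ and $C$ is bielliptic, then \eqref{c4} holds.
\end{lemma}

\begin{proof}
The curve $C$ has genus $7$, so its bielliptic involution $\iota$ is unique and commutes with $\tau$. Put $B=C/\iota$. By (E4) the curve $C/\tau$ is not hyperelliptic. Hence $\tau$ acts on $B$ by a translation, and $B\to B/\tau$ is the \'etale cover given by a $2$-torsion line bundle $\theta$.

The canonical ring of $C$ is obtained from the section ring of a line bundle of degree $6$ on $B$ by adjoining a square root $w$ of a section of degree two. Here $w$ is the pull-back of a regular differential on $B$. The space $U^-$ restricts isomorphically onto the four-dimensional space of $\tau$-invariant differentials on $C$, so $w\in U^-$. The three-dimensional space $U^+|_C$ embeds $B/\tau$ as a plane cubic. The remaining three coordinates $y_i$ form a basis of $H^0(B/\tau,\theta(1))$.

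By \cite[Proposition 4.2]{Be}, $\theta(1)$ is the cokernel of a symmetric $3\times3$ matrix $N_0$ of linear forms, whose determinant defines the cubic. So $N_0y=0$. The matrices $yy^T$ and $\adj N_0$ vanish nowhere on the cubic and are proportional at each of its points. After rescaling $y$ they are equal. The ten-dimensional space of quadrics through $C$ is therefore spanned by the entries of
\[
N_0y,\qquad yy^T-\adj N_0,\qquad w^2-q_0,
\]
where $q_0$ is a quadratic form in $U^+|_C$.

The morphism given by $|H|$ is finite, and its restriction to $C/\tau$ shows that it has degree two onto a cubic $\{c=0\}\subset\PP^4$. Its covering involution lifts to $X$. One of the two lifts restricts to $\iota$ on $C$. This lift acts on $U$ by fixing $U^+$ and $y$ and changing the sign of $w$.

The quadrics through $X$ restrict isomorphically onto the quadrics through $C$, compatibly with both involutions. Hence they are spanned by the entries of $Ny$, $yy^T-N'$ and $w^2-q$. Here $N$, $N'$, $q$ involve only $U^+$, they restrict to $N_0$, $\adj N_0$, $q_0$, and $N'$ is symmetric.

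The cubic forms $\det N$ and the entries of $NN'$ vanish on $X$, so they are constant multiples of $c$. Restricting to $s_0=s_1=0$, we find $NN'=(\det N)\cdot\mathrm{Id}$ and $\det N\ne0$. Thus $N'=\adj N$, and $N$ is symmetric.
\end{proof}

\begin{lemma}\label{pencil}
Suppose that neither Lemma~\ref{divisible} nor Lemma~\ref{bielliptic} applies. Then there is a rational map $\lambda\colon X\dashrightarrow\PP^1$, equivariant for a non-trivial action of $\tau$ on $\PP^1$, with the following properties. Its fibres cut out a base point free $g^1_4$ on $C$. Its general fibre $F$ is an irreducible surface of degree $4$ which spans a $\PP^4$ and has a smooth elliptic quartic curve as a hyperplane section.
\end{lemma}

\begin{proof}
Let $|E|$ be an invariant elliptic pencil of degree $4$ on $\Sigma$. For another elliptic pencil $|E'|$ of degree $4$, the Hodge index theorem gives
\begin{equation}\label{hodge}
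(E\cdot E')(g-1)\leqslant8,
\end{equation}
with equality only if $\tilde h$ is proportional to $E+E'$.

The pencil $|E|$ cuts out a complete base point free $g^1_4$ on $C\otimes\overline K$. We claim that this $g^1_4$ is defined over $\CC$. If $g=4$, the curve $C$ has genus $7$ and is not hyperelliptic, trigonal or bielliptic. By Mumford's theorem \cite[Chapter IV, Theorem 5.2]{ACGH}, $W^1_4(C)$ is then finite, and the claim follows. If $g\geqslant5$, a second invariant pencil of degree $4$ would have $E\cdot E'\geqslant2$. By \eqref{hodge} this forces $g=5$ and $\tilde h=2(E+E')$, which is excluded. So $|E|$ is Galois invariant, and $E|_C$ is a $K$-point of $\Pic^4(C)$. This point is constant, since $\Pic^4(C)$ contains no rational curves.

We may therefore define $|E|$ by a rational function $\lambda$ on $\Sigma$ whose restriction $\lambda_0$ to $C$ lies in $\CC(C)$. Let $\lambda'$ be a Galois conjugate of $\lambda$, defining a pencil $|E'|$. For general $c$ the curves $\lambda=c$ and $\lambda'=c$ have four common points on $C$. If $|E'|\ne|E|$, then $E\cdot E'\geqslant4$, which contradicts \eqref{hodge}. So $\lambda'$ is a M\"obius transform of $\lambda$, and restriction to $C$ shows that $\lambda'=\lambda$. Thus $\lambda\in\CC(X)$. Likewise $\lambda\circ\tau$ is a non-trivial M\"obius transform of $\lambda$, and restriction to $C$ shows that this transform has constant coefficients.

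Let $\widehat F\subset\widehat X$ be the closure of a general fibre $\lambda=c$. Then $\widehat F\cdot(C\times\{t\})=4$ for general $t$, and hence for all $t$. Since $C$ is ample on $S_t$ and $C^2>4$, the effective divisor $\widehat F|_{S_t}$ never contains $C$. So $\widehat F$ meets $C\times\PP^1$ exactly in $\lambda_0^{-1}(c)\times\PP^1$. Its image $F\subset X$ does not contain $C$, and $\deg F=F\cdot C=4$.

For general $t$, the section $F\cap S_t$ is then an irreducible curve of degree $4$ and geometric genus $1$. It is not a plane curve, since $S_t$ is cut out by quadrics. So it is a smooth elliptic quartic. It follows that $F$ is irreducible and is not a surface of minimal degree. Hence $F$ spans a $\PP^4$.
\end{proof}

The next lemma lifts Schreyer's description of tetragonal curves \cite[\S6]{Sch} to $X$.

\begin{lemma}\label{scroll}
In the situation of Lemma~\ref{pencil}, the closure $V$ of the graph of $\lambda$ is a complete intersection $\{Q_1=Q_2=0\}$ in a scroll $\FF(d_1,\dots,d_5)$ with a standard involution. Each $Q_i$ is an eigenvector in $H^0(2M-b_iL)$, where
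\[
\textstyle\sum d_i=2g-4,\qquad b_1+b_2=2g-6,\qquad b_1\geqslant b_2\geqslant0 .
\]
The threefold $V$ has canonical singularities, and $V\to X$ is crepant.
\end{lemma}

\begin{proof}
We have $h^0(-K_X-F)=2g-4$. Multiplication by the equations of the fibres of $\lambda$ gives an exact sequence of vector bundles
\[
0\to H^0(-K_X-F)\otimes\OO_{\PP^1}(-1)\to U\otimes\OO_{\PP^1}\to\mathcal E\to0 .
\]
The bundle $\mathcal E$ is globally generated of rank $5$ and degree $2g-4$, and $H^0(\mathcal E)=U$. We have $V\subset\FF=\PP(\mathcal E)\subset\PP^1\times\PP^{2g}$.

No $S_t$ contains $F$, so the restriction $H^0(-K_X-F)\to H^0(K_C-g^1_4)$ is injective. It is bijective by Riemann--Roch. Therefore $\FF_C=\FF\cap\{s_0=s_1=0\}$ is the $\PP^2$-bundle associated with the $g^1_4$ on $C$. By \cite[\S6]{Sch}, $C\subset\FF_C$ is the complete intersection of divisors of classes $2M-b_1L$ and $2M-b_2L$, where $b_1+b_2=(2g-1)-5$. Both $b_i$ are non-negative, because $C$ is cut out by quadrics.

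Let $\mathcal N$ and $\mathcal N_C=\OO(b_1)\oplus\OO(b_2)$ be the direct images on $\PP^1$ of $\mathcal I_{V/\FF}(2M)$ and $\mathcal I_{C/\FF_C}(2M)$. Every section of $\mathcal N_C$ comes from a quadric through $C$, which lifts to a quadric through $X$. As $\mathcal N_C$ is globally generated, the map $\mathcal N\to\mathcal N_C$ is onto. The rank of $\mathcal N$ is at most $2$, since an elliptic quartic lies on only two independent quadrics. So $\mathcal N\simeq\mathcal N_C$. Splitting $\mathcal E$ and $\mathcal N$ equivariantly, we obtain a standard involution and eigenvectors $Q_1,Q_2$.

Put $V'=\{Q_1=Q_2=0\}$. Since $V'\cap\FF_C=C$ as schemes, $V'$ is a smooth threefold along $C$. Every component of $V'$ has dimension at least $3$. Its image in $\PP^{2g}$ thus has dimension at least $2$, so the component meets $\FF_C$. Hence $V'$ is an irreducible, generically reduced complete intersection, and $V'=V$.

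By adjunction, $\omega_V=\OO_V(-M)$ is the pull-back of $\omega_X$. If $V$ were not normal, a component of the conductor on its normalization would have negative discrepancy over $X$. So $V$ is normal and crepant over $X$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We first find the numerical types in Lemmas~\ref{hyperelliptic} and~\ref{scroll}. We choose the signs of the $x_i$ so that the action on $H^0(M)=U$ is the one fixed above. Then $s$ restricts on $L_j$ to a linear form in the even coordinates. The fixed locus of $\tau$ on $L_j$ consists of the \emph{even subspace}, where all odd coordinates vanish, and the \emph{odd subspace}, where all even coordinates vanish. Note that $x_i$ has the same parity on $L_0$ and $L_1$ if and only if $d_i$ is even.

\begin{lemma}
If $\phi=1$ and $g\geqslant3$, then \eqref{c2} holds.
\end{lemma}

\begin{proof}
Put $\beta=g-2$. The pull-back of $S$ to $V$ is irreducible, so $\ell=L_j\cap\{s=0\}$ is a line. The form $f$ does not vanish at a fixed point of $\ell$, for otherwise the unique point above it would give a fixed point on $S$. As $f$ has a zero on $\ell$, the involution is non-trivial on $\ell$.

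Hence two coordinates are even on $L_j$ and one is odd. Moreover, $f$ is non-zero at the odd point and at some point of the even line. For $j=0$ this shows that $f$ is invariant. It also shows that $w\mapsto-w$, since the two points over the even fixed point of $\ell$ are exchanged.

The form $f$ contains the fourth power of the odd coordinate and a monomial in the even coordinates. So $d_i\geqslant\beta$ for the odd coordinate and for at least one even coordinate. Thus $d_2\geqslant\beta$. If $d_3<\beta$, then $x_3$ is even on both fibres, so $d_3$ is even.

The general fibre of $V\to\PP^1$ has Du Val singularities, so $f$ involves $x_3$. This gives $3d_1+d_3\geqslant4\beta$. Finally,
\[
(d_1-\beta)+(d_2-\beta)+d_3=2 .
\]
If $d_3=0$, we get $(\beta+1,\beta+1,0)$ with $\beta\leqslant3$, or $(\beta+2,\beta,0)$ with $\beta\leqslant6$. If $d_3=1$, then $\beta=1$ by parity, and we get $(2,1,1)$. If $d_3=2$, then $d_1=d_2=\beta\geqslant2$ and $3\beta+2\geqslant4\beta$, and we get $(2,2,2)$.
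\end{proof}

\begin{lemma}
In the situation of Lemma~\ref{scroll}, case \eqref{c6} holds.
\end{lemma}

\begin{proof}
All of $U^+$ vanishes on the odd subspace of $L_j\simeq\PP^4$. Since $|H|$ is free, $Q_1$ and $Q_2$ have no common zero there. Since $\tau$ has no fixed point on $S$, the forms $Q_1$, $Q_2$, $s$ have no common zero on the even subspace. Hence the odd subspace is a line, the even subspace is a plane, and neither $Q_i$ vanishes identically on either of them.

It follows that $t_j^{b_i}Q_i$ is invariant for both $j=0$ and $j=1$. So $Q_i$ is invariant and $b_i$ is even. Write $b_1=2m$, $b_2=2n$ and $k=m-n\geqslant0$. Then $g=m+n+3$. We claim the following.
\begin{itemize}
\item[(i)] $d_2\geqslant m$, and if $d_3<m$, then $d_1\equiv d_2\pmod 2$.
\item[(ii)] $d_4\geqslant n$, and if $d_5<n$, then $d_5$ is even.
\item[(iii)] $d_1+d_3\geqslant2m$ and $d_1+d_5\geqslant2n$.
\end{itemize}

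The form $Q_1$ is non-zero on the odd line and on the even plane. So on each $L_j$ some odd coordinate and some even coordinate have $d_i\geqslant m$. If $d_3<m$, this means that $x_1$ and $x_2$ have opposite parities on both fibres. This proves (i).

If an odd coordinate had $d_i<n$, both $Q_1$ and $Q_2$ would vanish at the corresponding coordinate point of the odd line. If two even coordinates had $d_i<n$, both forms would vanish on a line in the even plane, and this line meets $\{s=0\}$. So at most one coordinate has $d_i<n$, and it is even on both fibres. This proves (ii).

The general fibre of $V$ is irreducible and spans $\PP^4$, so $Q_1$ involves one of $x_3,x_4,x_5$. This fibre has Du Val singularities, so $Q_1$ or $Q_2$ involves $x_5$. This proves (iii).

By (i) and (ii), all terms on the left side of
\[
(d_1-m)+(d_2-m)+(d_3-n)+(d_4-n)+d_5=2
\]
are non-negative. By (iii), the sum of the first and the third term is at least $k$. Hence $k+d_5\leqslant2$.

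If $d_5=2$, then $d_1=\dots=d_4=m=n\geqslant2$, and (iii) gives $n=2$. This is the type $(2,2,2,2,2)$.

If $d_5=1$, then $n\leqslant1$ by (ii), and $n\ne0$ because $d_3\geqslant d_4\geqslant1$. For $k=0$ we get $(2,1,1,1,1)$. For $k=1$ we get $(2,2,2,1,1)$ or $(3,2,1,1,1)$, and the latter contradicts (i).

If $d_5=0$, put $e_i=d_i-n$ for $i\leqslant4$. Then
\[
e_2\geqslant k,\qquad e_4\geqslant0,\qquad\textstyle\sum e_i=2k+2,\qquad e_1+e_3\geqslant2k,\qquad0\leqslant n\leqslant e_1 .
\]
The non-increasing solutions $(e_1,\dots,e_4)$ are the eight in Table~2 below, together with $(3,2,1,0)$ for $k=2$, which contradicts (i). Letting $n$ run from $0$ to $e_1$, subject to $g=2n+k+3\geqslant4$, we obtain the $23$ entries of Table~1 with $d_5=0$.
\end{proof}

The last column of Table~2 will be used in the next proof.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$k$&$(e_1,\dots,e_4)$&$q_1$\\
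\hline
$0$&$(1,1,0,0)$, $(2,0,0,0)$&a general invariant section of $2M$\\
$1$&$(1,1,1,1)$&$x_1^2+x_2^2+x_3^2+x_4^2$\\
$1$&$(2,1,1,0)$&$(t_0^2+t_1^2)x_1^2+x_2^2+x_3^2$\\
$1$&$(2,2,0,0)$&$x_1x_3+x_2x_4$\\
$1$&$(3,1,0,0)$&$x_2^2+x_1(t_0x_3+t_1x_4)$\\
$2$&$(2,2,2,0)$, $(4,2,0,0)$&$x_2^2+x_1x_3$\\
\hline
\end{tabular}

\smallskip
{\small Table 2.}
\end{center}

\begin{proposition}\label{existence}
Every case and every numerical type in Theorem~\ref{main} occurs. For the type $(7,5,3,3,0)$ the surface $S$ can be chosen smooth.
\end{proposition}

\begin{proof}
For \eqref{c1} and \eqref{c2} this is part of \cite[Theorem 1.2]{Ka}.

For \eqref{c3}, take three general invariant quadrics. Then $X$ is smooth, has eight fixed points, and misses the base locus of $U^+$. So a general element of $U^+$ defines a smooth surface without fixed points.

For \eqref{c4}, let $N$ be the general traceless symmetric matrix. Let $[y]$ be the skew-symmetric matrix of the vector product with $y$. The equations $Ny=0$ and $yy^T=\adj N$ say that $N+\sqrt{-1}\,[y]$ has rank at most one. So they define the flag threefold, on which $\tau$ acts by transposition. The coordinates $x$ have no common zero on it. For general $q$, the double cover $w^2=q(x)$ is therefore a smooth Fano threefold of degree $12$. Its fixed points are the eight zeros of $q$ on the rational normal quartic $\{y=0\}$. A general linear form in $x$ defines $S$.

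For \eqref{c5}, denote the coordinates by $u_0,\dots,u_3,w,s$, and let $s$ have either sign. The fourfold $\{\sum u_i^2=0\}$ has canonical Gorenstein singularities: along its singular line it is a family of anticanonical cones over $\PP^1\times\PP^1$. Its section $\{s=0\}$ has one singular point and finitely many fixed points. The invariant quartic forms have no common zero. A general one defines $X$, and $S=X\cap\{s=0\}$ is smooth and has no fixed points.

\emph{Case \eqref{c6} with $d_5>0$.} Give $x_1,\dots,x_5$ the signs $+,+,-,+,-$. For each of the three types, the fixed locus consists of two even planes and two odd lines. The invariant sections $t_j^{2d_i-2n}x_i^2$ of $2M-2nL$ have no common zero. If $m=n$, let $Q_1$ be a general invariant section. For $(2,2,2,1,1)$, let $Q_1=x_1x_2+x_3^2$.

In each case the fourfold $\{Q_1=0\}$ has canonical singularities and contains no component of the fixed locus. For a general invariant $Q_2$, the threefold $V$ is canonical, misses the odd lines, and has finitely many fixed points. The class $-K_V=M$ is ample, and its invariant sections have no base points outside the odd lines. So a general one defines a surface $S$ with Du Val singularities and no fixed points.

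\emph{Case \eqref{c6} with $d_5=0$.} We construct the surface first. On $\FF(e_1,\dots,e_4)$, give $x_1,\dots,x_4$ the signs $+,-,+,-$. The fixed locus consists of four lines. The form $q_1$ of Table~2 is an invariant section of $2M-2kL$, and it vanishes identically on none of these lines. The threefold $\{q_1=0\}$ is smooth, with the following exceptions.
\begin{itemize}
\item For $(3,1,0,0)$ it has transversal singularities of type $A_1$ along a smooth curve.
\item For $(2,1,1,0)$, $(2,2,2,0)$ and $(4,2,0,0)$ it is singular along the curve $x_1=x_2=x_3=0$, on which $M$ is trivial.
\end{itemize}
The invariant sections of $2M$ have no common zero. Let $q_2$ be a general one. Then $T=\{q_1=q_2=0\}$ is a connected surface with Du Val singularities and no fixed points. It is smooth except in the case $(3,1,0,0)$.

Now give $x_5$ the sign $+$, and put
\begin{equation}\label{example}
V=\{\,q_1=0,\ \ q_2+t_0^{\,e_1-n}x_1x_5=0\,\}\subset\FF(e_1+n,\dots,e_4+n,0).
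\end{equation}
The two equations are invariant sections of $2M-2mL$ and $2M-2nL$, and $V\cap\{x_5=0\}=T$ is a member of $|M|$ on $V$. The fibres of the morphism given by $|M|$ are points or smooth rational curves. Hence every component of $V$ meets $T$.

Along $T$, the variety $V$ is a normal threefold with canonical singularities. So $V$ is irreducible. The closed set where $V$ is not normal and canonical misses $T$. This set therefore has finite image under $|M|$, and its dimension is at most one. By Serre's criterion $V$ is normal. We have $-K_V=M$ and $-K_V^3=4g-4>0$. Thus the anticanonical model $X$ is normal, $-K_X$ is ample and Cartier, and $X$ has at most finitely many non-canonical points.

By Ishii's theorem \cite{Is}, such an $X$ is either canonical or a generalized cone over a K3 or an abelian surface. To exclude cones, we show that a general fibre $V_t\subset\PP^4$ of $V\to\PP^1$ is rational. Then $V$ is rationally connected, which such a cone is not.

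The surface $V_t$ is an intersection of two quadrics with smooth hyperplane section $T_t$. So it is normal, and it is either rational or a cone \cite{HW}. A vertex would be a point $(v:1)$, with $v\in\CC^4$, at which both quadrics in \eqref{example} are singular. The derivative of the second quadric in $x_5$ gives $v_1=0$, and hence $q_2(v)=0$. Its derivative in $x_1$ shows that $v\ne0$. Since $q_1$ is singular at $v$, the point $v$ is a singular point of $T_t$, a contradiction.

So $X$ is canonical. Let $S$ be the image of $T$. The pair $(X,S)$ is crepant to $(V,T)$, so $S$ has Du Val singularities. A fixed point of $S$ would have as its preimage an invariant point or smooth rational curve in $T$, which is impossible. Hence $(X,\tau)$ is an Enriques pair. If $n\geqslant1$, then $M$ is ample on $T$ and $S\simeq T$. This gives the last assertion.

Finally, in all the examples \eqref{c3}--\eqref{c6} the system $|-K_X|$ defines a birational map, so $\phi\geqslant2$ by Lemma~\ref{quadrics}. We have $\phi\leqslant2$ by (E1) if $g\leqslant5$. In case \eqref{c6} we have $\phi\leqslant2$ because $\widetilde S$ has an elliptic pencil of degree $4$.
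\end{proof}

By (E3), the divisor $H$ is not very ample if $\phi\leqslant2$. It remains to prove the following.

\begin{proposition}\label{veryample}
If $\phi\geqslant3$, then $R^+$ is generated by $U^+$.
\end{proposition}

By (E1) we have $g\geqslant6$. Genus $6$ needs a separate argument, because an Enriques surface of degree $10$ in $\PP^5$ may lie on a quadric. For smooth surfaces, the next lemma belongs to the theory of Reye congruences (cf.\ \cite{CV,GLM}).

\begin{lemma}\label{reye}
Let $g=6$ and $\phi=3$, and suppose that $A\subset\PP^5$ lies on a quadric $Q_0$. Then $Q_0$ is smooth and unique, and the intersection numbers of $A$ with the planes of the two families on $Q_0$ are $3$ and $7$.
\end{lemma}

\begin{proof}
Let $A'$ be an Enriques surface with Du Val singularities in a smooth projective fourfold $P$. It is a local complete intersection. Its virtual tangent bundle has $c_1\equiv0$, and $c_2=12\chi(\OO_{A'})=12$ by Riemann--Roch \cite[Corollary 18.3.1]{Fu}. The self-intersection formula gives
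\begin{equation}\label{self}
A'\cdot A'=c_2(P)\cdot A'-12 .
\end{equation}

Suppose that $Q_0$ has rank $3$ or $4$, and write its equation as $l_1l_2=l_3l_4$. On $\widetilde A$, the divisor of $l_1$ contains the sum of the divisors of zeros of the non-constant functions $l_1/l_3$ and $l_1/l_4$. By (E2) we get $10=h^2\geqslant12$, which is absurd.

Suppose that $Q_0$ has rank $5$. Let $P$ be the blow-up of its vertex, $G$ the exceptional divisor, and $\xi$ the hyperplane class. Then $P$ is a $\PP^1$-bundle over a smooth quadric threefold, whose hyperplane class pulls back to $\ell=\xi-G$. The relative tangent bundle has class $\xi+G$. Thus
\[
\xi G=0,\qquad\xi^4=2,\qquad G^4=-2,\qquad c_2(P)=4\ell^2+3\ell(\xi+G)=7\xi^2+G^2 .
\]
Let $\mu\in\{0,1,2\}$ be the multiplicity of $A$ at the vertex, and let $A'$ be its strict transform. The class $\ell^2$ is divisible by $2$, and $\ell^2\cdot A'=10-\mu$. So $\mu\in\{0,2\}$, and $A'$ is again an Enriques surface with Du Val singularities. The classes $\xi^2$ and $G^2$ span $H^4(P,\QQ)$, so $A'\equiv5\xi^2+\frac\mu2G^2$. Now \eqref{self} reads $50-\mu^2/2=58-\mu$, which is false.

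So $A$ lies on no singular quadric. Every pencil of quadrics has a singular member, so $Q_0$ is unique. We have $c_2(Q_0)=7\xi^2$. The two intersection numbers $a,b$ therefore satisfy $a+b=10$ and, by \eqref{self}, $a^2+b^2=58$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{veryample}]
Let $g\geqslant7$. A curve of Clifford index at most $2$ has gonality at most $4$ or is a smooth plane sextic. By (E4), a general curve in $|h|$ thus has Clifford index at least $3$. On this curve $h$ is very ample and non-special of degree $2g-2$. By \cite[Theorem 1]{GL}, a very ample non-special line bundle of degree at least $2g+1-\mathrm{Cliff}$ is normally generated. So the quotient of $R^+$ by two general elements of $U^+$ is generated in degree one, and hence so is $R^+$.

Let $g=6$, so that $\phi=3$. Since $U$ generates $R$, the ring $R^+$ is generated in degrees one and two. We have
\[
\dim R_2^+=1+h^0(h)+h^0(2h)=28=\dim\mathrm{Sym}^2U^+ .
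\]
It is therefore enough to show that the image of the finite morphism $\psi\colon W\to\PP^6$ given by $|H|$ lies on no quadric $Q$.

Suppose that it does. By Lemma~\ref{reye}, the hyperplane section $Q_0\supset A$ of $Q$ is smooth. If $Q$ is smooth, then $\psi_*[W]$ is five times the square of the hyperplane class. Then $A$ has intersection number $5$ with every plane in $Q_0$, contrary to Lemma~\ref{reye}.

So $Q$ is the cone over $Q_0$ with vertex a point $o$. Projection from $o$ gives a rational map $\rho\colon W\dashrightarrow Q_0$, which is the identity on $A$. Since $W$ is rationally connected and $A$ is not, the image of $\rho$ is a threefold $Z\supset A$. By Lemma~\ref{reye}, $Z\in|\OO_{Q_0}(c)|$ with $c\geqslant3$.

Take a resolution $\widehat W\to W$ on which $\rho$ is a morphism, and which is an isomorphism over the smooth locus of $W\setminus\psi^{-1}(o)$. On $\widehat W$ we have $H\sim\rho^*\OO(1)+B$, where $B$ is effective and its support is the preimage of $o$. Let $\Pi\subset Q_0$ be a general plane with $A\cdot\Pi=3$. By Kleiman's transversality theorem, $\Gamma=\rho^{-1}(\Pi)$ is a smooth curve with no component in $B$. Then
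\[
3=H\cdot\Gamma=c\cdot\deg(\widehat W/Z)+B\cdot\Gamma ,
\]
so $\Gamma$ misses $B$. The plane $\Pi$ also misses the image of $\mathrm{Sing}\,W\setminus\psi^{-1}(o)$, which has dimension at most one. Thus $\Gamma$ is a curve in the smooth locus of $W$.

The normal bundle of $\Pi$ in $Q_0$ has determinant $\OO(1)$, so $K_\Gamma\sim(K_W+H)|_\Gamma$. This class has degree zero on every component of $\Gamma$. Hence every component is an elliptic curve, and $K_W+H$ is trivial on it. So every component lifts to a smooth elliptic curve of degree at most $3$ in $X\subset\PP^{12}$, that is, to a plane cubic.

Such curves pass through a general point of $X$. As $X$ is cut out by quadrics, it contains their planes. A general hyperplane section of $X$ is then covered by lines, which is impossible for a K3 surface.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{cor}]
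Part (a) follows from (E1). Part (b) follows from Theorem~\ref{main} and Proposition~\ref{existence}, since $W$ has isolated singularities when $S$ is smooth.

For (c), let $W_t$ be a nearby fibre of such a deformation. Since $H^2(W,\OO_W)=H^1(W,H)=0$, the surface $A$ deforms to an ample Cartier divisor $A_t\subset W_t$, which is an Enriques surface with Du Val singularities. The class $K_{W_t}+A_t$ is numerically trivial on $A_t$, and hence on $W_t$ by the Hodge index theorem. So $W_t$ has the same $g$ and $\phi$ as $W$. Its cover $X_t$ is smooth.

For the values of $g$ and $\phi$ in question, $X_t$ belongs to case \eqref{c2} with $d_3=0$, or to case \eqref{c6} with $n\geqslant1$ and $d_5=0$, or it has type $(2,2,2,1,1)$. In the first case $V$ contains a curve over $x_1=x_2=0$, and in the second it contains the curve $x_1=\dots=x_4=0$. The crepant morphism $V\to X_t$ contracts this curve, so $X_t$ is singular. In the third case $Q_1$ involves only $x_1,x_2,x_3$, so $X_t=V$ is singular along $x_1=x_2=x_3=Q_2=0$. Each case gives a contradiction.
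\end{proof}

\end{document}
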